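\documentclass[3p,times,sort&compress]{elsarticle}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\KK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Higgs Decay into Photons beyond Four Loops: Tadpoles and Conformal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a heavy top quark the amplitude for $H\to\gamma\gamma$ consists of a
massive tadpole term, known to five loops, and a light-quark term, known to
four loops. We derive an all-order relation which expresses the second term
through the massless vacuum polarization, up to a remainder proportional to
the $\beta$ function. As a consequence the five-loop light-quark term is
obtained analytically, except for one real constant. This constant is reduced
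to a three-loop problem but is not computed here. Complete results are given
for the five-loop term in which the photons couple to different light-quark
loops and for the three-loop amplitude of $H\to Z\gamma$, both in the
heavy-top limit.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Massive tadpole diagrams determine the coupling of the Higgs boson to photons
through a low-energy theorem~\cite{LET,CKS}. This is one of the central
applications discussed by Chetyrkin, K\"uhn, Steinhauser and
Sturm~\cite{CKSS}, who report the effective coupling to five
loops~\cite{Sturm}. The coupling is not the whole amplitude, however. Starting
at three loops, the Higgs boson also couples to gluons which turn into photons
through a loop of light quarks. This contribution is not suppressed by the
top-quark mass. It was included at three loops in Refs.~\cite{MM,Nig} and at
four loops by Davies and Herren~\cite{DH}, whose result is, to our knowledge,
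the most accurate one available. At five loops one needs the four-loop matrix
element $\langle\gamma\gamma|G^2|0\rangle$ in massless QCD. The emerging
five-loop tadpole technology~\cite{MMS} does not provide it. Neither does the
gluon form factor, since a factor $C_A$ in the latter may originate from an
external or from an internal gluon.

In this article we show that conformal symmetry relates the matrix element to
the vacuum polarization. The relation has the same form as the generalized
Crewther relation~\cite{Crewther}, which connects the Adler function with the
Bjorken sum rule. For its derivation we use QCD at the critical point in
$4-2\ep$ dimensions, a method due to Braun, Manashov and
collaborators~\cite{BM,BMMS} which has recently been applied to current
correlators~\cite{Bridge}. The conformal three-point function itself is also
known~\cite{OP,BMS,FLM}. What is new is the resulting identity for the Higgs
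amplitude, together with its consequences.

The amplitude is decomposed in Section~\ref{sec:amp}, and the relation,
Eq.~(\ref{main}), is derived in Section~\ref{sec:rel}. In
Section~\ref{sec:four} it is used to determine six of the seven constants in
the four-loop matrix element, and it is compared with existing diagrammatic
results. Finally, Section~\ref{sec:app} contains the applications to
$H\to\gamma\gamma$ at five loops and to $H\to Z\gamma$ at three loops.

\section{Tadpole and light-quark contributions\label{sec:amp}}

Let us first fix the notation. We work in the $\MSbar$ scheme with $n_l$
massless quarks and set $a=\alpha_s^{(n_l)}(\mu)/\pi$ and $t=Tn_l$ with
$T=1/2$. In $d=4-2\ep$ dimensions
\begin{gather}
\frac{d\ln a}{d\ln\mu^2}=-\ep-b(a),\qquad b(a)=\beta_0a+\beta_1a^2+\dots,\nonumber\\
\beta_0=\tfrac{11}{12}C_A-\tfrac13t,\qquad
\beta_1=\tfrac{17}{24}C_A^2-\tfrac5{12}C_At-\tfrac14C_Ft .
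\end{gather}
The massless vacuum polarization is written as $d_R\,\Pi/(16\pi^2)$, where
$d_R$ is the number of colours. With $L=\ln(\mu^2/Q^2)$ it satisfies, in four
dimensions,
\begin{equation}
\partial_L\Pi=\gamma(a)+b\,a\partial_a\Pi,\qquad
\Pi|_{L=0}=\sum_np_na^n,\qquad \gamma=\sum_n\gamma_na^n .
\label{rgpi}
\end{equation}
All these quantities consist of a non-singlet part, multiplied by
$\sum_fQ_f^2$, and a singlet part, multiplied by $(\sum_fQ_f)^2$. The singlet
part starts at order $a^3$ and is labelled SI. The charge factors are mostly
suppressed.

Now let the coupling depend on position, $\ln a\to\ln a+\sigma(x)$. The source
$\sigma$ multiplies the renormalized operator
\begin{equation}
O=\frac{\partial\ln a_0}{\partial\ln a}\,\frac{G_0^2}{4g_0^2}
 =\frac{\ep}{\ep+b}\,\frac{G_0^2}{4g_0^2}\,,
\label{op}
\end{equation}
where the subscript $0$ marks bare quantities and the coupling has been
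absorbed into the gluon field. Denote by $V$ the renormalized vertex of
$\sigma$ with two photons, that is, the correlator of $O$ with two
electromagnetic currents. The photons have Euclidean momenta $p_i$, transverse
polarizations $e_i$ and field strengths
$F_i^{\mu\nu}=i(p_i^\mu e_i^\nu-p_i^\nu e_i^\mu)$, and $Q^2=(p_1+p_2)^2$.
A constant $\sigma$ merely changes the coupling. We normalize $V$ such that
\begin{equation}
V=F_1\!\cdot\!F_2\;a\partial_a\Pi(p^2)\qquad\mbox{for } p_1=-p_2=p .
\label{zero}
\end{equation}
If the second photon is real, gauge invariance leaves a single form factor,
\begin{equation}
V=F_1\!\cdot\!F_2\;\Phi(a,L,x)\qquad\mbox{for } p_2^2=0,\quad x=p_1^2/Q^2 .
\end{equation}
The photons carry no colour, and $\Phi$ is infrared finite, also at $x=0$.
Since it has the same counterterms as $a\partial_a\Pi$, Eq.~(\ref{rgpi}) implies
\begin{equation}
\partial_L\Phi=a\partial_a\left(\gamma+b\,\Phi\right).
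\label{rgphi}
\end{equation}

We write the decay rate as
$\Gamma=M_H^3|A_W+\hat A\,A|^2/(64\pi)$, with
$\hat A=2\alpha(\sqrt2G_F)^{1/2}/\pi$, so that the top quark gives $A=Q_t^2$
at lowest order. Corrections of order $M_H^2/M_t^2$ are neglected throughout.
The Higgs field then enters only through the dependence of the two low-energy
couplings on the $\MSbar$ mass $m_t$~\cite{CKS}, which leads to
\begin{equation}
A=A^{\rm tad}+A^{\rm light},\qquad
A^{\rm tad}=-\frac34\frac{\partial\Pi_h}{\partial\ln m_t^2},\qquad
A^{\rm light}=-\frac34\,\chi\,\Phi .
\label{amp}
\end{equation}
Here $\Pi_h$ is the contribution of the diagrams with top quarks to $\Pi$ at
zero momentum, and $\Phi$ is taken at $L=\ln(\mu^2/M_H^2)+i\pi$. For $n_l=5$
the Higgs-gluon coupling reads~\cite{CKS}
\begin{equation}
\chi=\frac{\partial\ln a}{\partial\ln m_t^2}
=\frac a6\left[1+\frac{11}4a+\left(\frac{443}{72}+\frac{137}{48}\ell\right)a^2+\dots\right],
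\qquad \ell=\ln\frac{\mu^2}{m_t^2}\,.
\label{chi}
\end{equation}
The tadpole term is real. With $a_6=\alpha_s^{(6)}/\pi$ and
$\gamma_m=d\ln m_t/d\ln\mu^2$, the renormalization group equation of $\Pi_h$ gives
\begin{equation}
A^{\rm tad}=\frac34\,
\frac{\gamma^{(6)}(a_6)-\gamma^{(5)}(a)+b^{(6)}a_6\,\partial\Pi_h/\partial a_6}{1-2\gamma_m}\,.
\label{tad}
\end{equation}
Its five-loop term thus follows from four-loop tadpoles and is known from
Ref.~\cite{Sturm}. The missing ingredient at order $a^4$ is the $a^3$ term of
$\Phi$.

\section{An all-order relation\label{sec:rel}}

\subsection*{QCD at the critical point}

We use the following result of Ref.~\cite{BMMS}. For $\ep=-b(a)$ the
correlators of renormalized gauge-invariant operators at separated points
satisfy the Ward identities of the $d$-dimensional conformal group, to all
orders in perturbation theory. Each perturbative coefficient is a polynomial
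in $n_l$. The identities therefore hold, as power series in $a$, for any number
of flavours.

The electromagnetic current $J_\mu$ is a conserved primary operator. The
dimension of $O$ follows from the linearized flow of the coupling,
\begin{equation}
\Delta=d-2ab'=4-2\eta,\qquad
\eta\equiv ab'-b=\beta_1a^2+2\beta_2a^3+\dots
\label{eta}
\end{equation}
The operator $O$ is primary as well, because there is no gauge-invariant vector
of dimension three which is even under $C$ and $P$.

\subsection*{The three-point function}

Conformal symmetry allows two parity-even structures in
$\langle OJ_\mu J_\nu\rangle$, and current conservation imposes one relation
between them. The correlator is hence unique up to a factor~\cite{OP,BMS}.
A convenient representative is the integral of $\sigma F^2$ over
$(d+1)$-dimensional hyperbolic space~\cite{FLM}. It is gauge invariant, and it
is conformally invariant because the conformal group is the isometry group of
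that space. No duality is assumed here. In momentum space the integral reads
\begin{gather}
W=\int_0^\infty\! dz\,z^{2\eta-1}h_\lambda(Qz)
\Big[F_1\!\cdot\!F_2\,h_\nu(p_1z)h_\nu(p_2z)
+2\,e_1\!\cdot\!e_2\,\partial_zh_\nu(p_1z)\,\partial_zh_\nu(p_2z)\Big],
\label{W}\\
h_\nu(z)=\frac{2^{1-\nu}}{\Gamma(\nu)}z^\nu K_\nu(z)
=\int_0^\infty\!\frac{ds\,s^{\nu-1}}{\Gamma(\nu)}\,e^{-s-z^2/(4s)},
\label{h}
\end{gather}
where $p_i$ in the arguments stands for $(p_i^2)^{1/2}$, $h_\nu(0)=1$, and
\[
\nu=\tfrac d2-1=1+b,\qquad \lambda=\Delta-\tfrac d2=2-b-2\eta .
\]
For $\eta<0$ the integral is defined by analytic continuation.

Next we have to control the contact terms. Let $O$ be located at $y_0$ and the
currents at $y_1$ and $y_2$. Order by order, power counting gives the following
behaviour, up to logarithms.
\begin{itemize}
\item For $y_1\to y_2$ the singularity is $|y_1-y_2|^{-2}$. It is integrable
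and admits no contact term.
\item For $y_0\to y_i$ the singularity is $|y_0-y_i|^{-4}$. It admits only
$\delta(y_0-y_i)\langle J_\mu J_\nu\rangle$, which is not transverse in $p_i$
and is therefore excluded.
\item If all three points coincide, a polynomial of second degree in the
momenta is allowed. Transversality reduces it to $F_1\!\cdot\!F_2$.
\end{itemize}
The function $W$ obeys the same bounds. Indeed, the first non-analytic term of
$h_\nu(z)$ is $z^{2\nu}$. The part of $W$ which is non-analytic in $Q$ thus
decreases like $p_1^{-2}$ at large $p_1$, and the part which is non-analytic in
$p_2$ has degree zero at large $Q$. We conclude that
\begin{equation}
V=c\,F_1\!\cdot\!F_2+N\mu^{2\eta}\,W
\label{VW}
\end{equation}
with momentum-independent $c$ and $N$.

Let us evaluate $W$ in two configurations. For $p_1=-p_2=p$ we have
$F_1\!\cdot\!F_2=2p^2e_1\!\cdot\!e_2$. Using
$(z^\nu K_\nu)'=-z^\nu K_{\nu-1}$ and
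\[
\int_0^\infty dz\,z^{2r-1}K_\nu^2(z)
=2^{2r-3}\,\frac{\Gamma(r+\nu)\Gamma^2(r)\Gamma(r-\nu)}{\Gamma(2r)}
\]
with $r=\eta+\nu$, the two terms in Eq.~(\ref{W}) combine to
\begin{equation}
\frac{W}{F_1\!\cdot\!F_2}=\frac{2^{2\eta-1}\Gamma(\eta)}{p^{2\eta}}\,
\frac{\Gamma^2(\nu+\eta)\,\Gamma(2\nu+\eta-1)}{\Gamma^2(\nu)\,\Gamma(2\nu+2\eta-1)}\,.
\label{W0}
\end{equation}
For $p_2^2=0$ the second term in Eq.~(\ref{W}) vanishes. We insert the integral
representation~(\ref{h}) twice, with variables $su$ and $s(1-u)$, and integrate
over $z$ and $s$. This gives
\begin{equation}
\frac{W}{F_1\!\cdot\!F_2}=\frac{2^{2\eta-1}\Gamma(\eta)}{Q^{2\eta}}\,
\frac{\Gamma(\lambda+\nu+\eta)}{\Gamma(\lambda)\Gamma(\nu)}
\int_0^1du\,u^{\lambda+\eta-1}(1-u)^{\nu-1}\left(1+\frac{xu}{1-u}\right)^{-\eta}.
\label{W1}
\end{equation}
Let $R(x;\eta,b)$ be the ratio of Eq.~(\ref{W1}) to Eq.~(\ref{W0}) at
$p^2=Q^2$. It equals one for $\eta=0$, so that
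\begin{equation}
\rho(x;\eta,b)=\frac{R(x;\eta,b)-1}{\eta}
\end{equation}
is a regular power series in $\eta$ and $b$.

Equations~(\ref{zero}) and~(\ref{VW}) now state that
$a\partial_a\Pi=c+N'e^{\eta L}$ and $\Phi=c+N'R\,e^{\eta L}$, with the same
constants $c$ and $N'$. The first drops out of the difference, and the second
is fixed by the derivative with respect to $L$. Hence
\begin{equation}
\Phi=a\partial_a\Pi+\rho(x;\eta,b)\,a\partial_a\partial_L\Pi
\qquad\mbox{for }\ep=-b(a),
\label{crit}
\end{equation}
where the derivatives are taken at fixed $\ep$.

\subsection*{Return to four dimensions}

Consider, for independent $a$ and $\ep$, the function
\begin{equation}
\mathcal G=\Phi-a\partial_a\Pi-\rho\big(x;\eta(a),-\ep\big)\,a\partial_a\partial_L\Pi
=\sum_{k\ge0}\ep^k\,\mathcal G_k(a).
\end{equation}
It is built from renormalized quantities and has no poles. By
Eq.~(\ref{crit}) it vanishes for $\ep=-b$, which means that
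$\mathcal G_0=b\,\mathcal G_1-b^2\mathcal G_2+\dots$. In four dimensions we
thus arrive at
\begin{equation}
\boxed{\;\Phi=a\partial_a\Pi+\rho(x;\eta,0)\,a\partial_a\partial_L\Pi+b(a)\,\KK\;}
\qquad
\KK=\sum_{k\ge1}(-b)^{k-1}\mathcal G_k .
\label{main}
\end{equation}
The essential point is that $\KK$ is a power series which starts at order $a$
and whose coefficients are \emph{polynomials} in the colour factors, with the
colour structures of $\Phi$ at the same order. Since $b={\cal O}(a)$, the
unknown part of $\Phi$ at a given order has only as many colour structures as
$\Phi$ has one order lower.

For two real photons the integral in Eq.~(\ref{W1}) is a Beta function, and
\begin{equation}
R(0;\eta,b)=\frac{\Gamma(2-b-\eta)\,\Gamma^2(1+b)\,\Gamma(1+2b+2\eta)}
{\Gamma(2-b-2\eta)\,\Gamma^2(1+b+\eta)\,\Gamma(1+2b+\eta)},\qquad
\rho=1+(2-\z_2)\eta+(1-\z_2)b+\dots
\label{rho}
\end{equation}
For arbitrary $x$ the leading term is
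\begin{equation}
w(x)\equiv\rho(x;0,0)=1-\int_0^1du\,2u\ln\left(1+\frac{xu}{1-u}\right)
=\frac1{1-x}+\frac{x(2-x)}{(1-x)^2}\ln x .
\label{w}
\end{equation}

\section{The two-photon matrix element at four loops\label{sec:four}}

We now set $x=0$ and write, at $L=0$,
\begin{equation}
\Phi=\sum_{n\ge1}c_na^n,\qquad
\KK=C_F\left[k_1a+(k_FC_F+k_AC_A+k_Tt)\,a^2+\dots\right].
\end{equation}
The $k$'s are real numbers, independent of the gauge group and of $n_l$.
Equations~(\ref{eta}), (\ref{main}) and~(\ref{rho}) give
\begin{align}
c_1&=E_1,\qquad c_2=E_2+\beta_0C_Fk_1,\qquad c_3^{\rm SI}=E_3^{\rm SI},\nonumber\\
c_3&=E_3+\beta_1C_F(k_1+2-\z_2)+\beta_0C_F(k_FC_F+k_AC_A+k_Tt),
\label{cn}
\end{align}
where, by Eq.~(\ref{rgpi}),
\begin{equation}
E_1=p_1+\gamma_1,\qquad E_2=2(p_2+\gamma_2+\beta_0p_1),\qquad
E_3=3(p_3+\gamma_3+2\beta_0p_2+\beta_1p_1).
\end{equation}

\subsection*{Input from the vacuum polarization}

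The coefficients $p_n$ and $\gamma_n$ are taken from Section~3 of
Ref.~\cite{BCKR}, whose normalization we follow. They lead to
\begin{align}
E_1={}&C_F\left(\tfrac{67}{12}-4\z_3\right),\nonumber\\
E_2={}&C_F^2\left(-\tfrac{38}9-\tfrac{37}3\z_3+20\z_5\right)
+C_FC_A\left(\tfrac{57499}{1296}-\tfrac{293}9\z_3-\tfrac{10}3\z_5\right)
+C_Ft\left(-\tfrac{4889}{324}+\tfrac{100}9\z_3\right),\nonumber\\
E_3={}&C_F^3\left(-\tfrac{169}{64}+\tfrac{39}8\z_3+\tfrac{735}8\z_5-105\z_7\right)
+C_Ft^2\left(\tfrac{283489}{7776}-\tfrac{1265}{54}\z_3-\tfrac{20}3\z_5\right)\nonumber\\
&+C_F^2t\left(-\tfrac{13769}{3456}+\tfrac{1895}{18}\z_3+\tfrac{11}8\z_4-\tfrac{310}3\z_5-12\z_3^2\right)\nonumber\\
&+C_F^2C_A\left(-\tfrac{436897}{6912}-\tfrac{56515}{288}\z_3-\tfrac{11}{16}\z_4+\tfrac{11945}{48}\z_5+\tfrac{105}2\z_7\right)\nonumber\\
&+C_FC_At\left(-\tfrac{7794817}{31104}+\tfrac{63079}{432}\z_3-\tfrac{11}8\z_4+\tfrac{545}9\z_5+2\z_3^2\right)\nonumber\\
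&+C_FC_A^2\left(\tfrac{47523847}{124416}-\tfrac{213161}{864}\z_3+\tfrac{11}{16}\z_4-\tfrac{30935}{288}\z_5+\tfrac{55}2\z_3^2-\tfrac{35}4\z_7\right),\nonumber\\
E_3^{\rm SI}={}&\frac{d^{abc}d^{abc}}{d_R}
\left(\tfrac{563}{576}-\tfrac{95}{64}\z_3-\tfrac3{16}\z_4+\tfrac{15}{16}\z_5-\tfrac12\z_3^2\right),
\label{En}
\end{align}
with $d^{abc}d^{abc}=40/3$ for SU(3) and $16$ for U(1).

\subsection*{Input from the gluon form factor}

The terms of $\Phi$ without $C_A$ are contained in the gluon form factor
$\mathcal F$. To see this, drop all structure constants, so that the colour
generators commute. A loop diagram in which $O$ is connected to an external
gluon, directly or through a self-energy, is scaleless. In all other diagrams
the external gluons couple to quark loops just as photons do. If they couple to
the same loop, the factor $d_R\sum_fQ_f^2$ is replaced by $t$. If they couple
to different loops, which first happens at four loops, the colour factor is
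$d_F^{abcd}d_F^{abcd}/N_A$. For the bare non-singlet terms this means
\begin{equation}
\mathcal F_0\big|_{C_A=0}=1-\frac{a_0}4\,t\,\Phi_0\big|_{C_A=0}\,.
\end{equation}
We renormalize the coupling and the operator~(\ref{op}) and subtract the poles.
With $\mathcal F_n$ the bare coefficient of $(a_0/4)^n$ at $C_A=0$, one finds
$c_n=-X_{n+1}/(4^nt)$, where $X_n$ is the $\ep^0$ term of
\[
\mathcal F_2,\qquad
\mathcal F_3+\frac{4n_l}{3\ep}\mathcal F_2,\qquad
\mathcal F_4+\frac{2n_l}{\ep}\mathcal F_3
+\left(\frac{4n_l^2}{3\ep^2}+\frac{3C_Fn_l}{\ep}\right)\mathcal F_2
\]
for $n=2,3,4$, respectively. The results of Refs.~\cite{FF3,FF3e,FF4a,FF4b} give
\begin{align}
X_2={}&C_Fn_l\left(-\tfrac{67}6+8\z_3\right),\nonumber\\
X_3={}&C_F^2n_l\left(\tfrac{304}9+\tfrac{296}3\z_3-160\z_5\right)
+C_Fn_l^2\left(\tfrac{4481}{81}-\tfrac{20}9\z_2-\tfrac{112}3\z_3-\tfrac89\z_4\right),\nonumber\\
X_4={}&C_F^3n_l\left(\tfrac{169}2-156\z_3-2940\z_5+3360\z_7\right)\nonumber\\
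&+C_F^2n_l^2\left(\tfrac{32137}{216}+\tfrac{58}9\z_2-1592\z_3-\tfrac{106}3\z_4+\tfrac{32}3\z_2\z_3
+\tfrac{3920}3\z_5+\tfrac{800}3\z_3^2+\tfrac{1712}{27}\z_6\right)\nonumber\\
&+C_Fn_l^3\left(-\tfrac{233953}{972}+\tfrac{64}3\z_2+\tfrac{4060}{27}\z_3+\tfrac{56}9\z_4
-\tfrac{64}9\z_2\z_3+\tfrac{640}{27}\z_5\right)\nonumber\\
&+n_l^2\,\frac{d_F^{abcd}d_F^{abcd}}{N_A}
\left(-\tfrac{9008}9+1520\z_3+192\z_4-960\z_5+512\z_3^2\right).
\label{Xn}
\end{align}

\subsection*{Results}

Comparing the coefficients of $C_Ft$, $C_F^2t$ and $C_Ft^2$ in
Eq.~(\ref{cn}) with Eq.~(\ref{Xn}) we obtain
\begin{align}
k_1&=-\tfrac{34}9-\tfrac53\z_2+\tfrac{16}3\z_3-\tfrac23\z_4=-0.8299,\nonumber\\
k_F&=\tfrac{311}{18}+\tfrac{77}{24}\z_2+\tfrac{40}3\z_3-2\z_4+2\z_2\z_3-65\z_5+14\z_3^2+\tfrac{107}9\z_6=5.2966,\nonumber\\
k_T&=\tfrac{172}9+8\z_2-\tfrac{125}9\z_3+\tfrac73\z_4-\tfrac83\z_2\z_3-\tfrac{100}9\z_5=1.3065 .
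\label{ks}
\end{align}
The three non-abelian four-loop coefficients, which cannot be read off from the
gluon form factor, then follow from Eq.~(\ref{cn}):
\begin{align}
c_3\big|_{C_F^2C_A}={}&-\tfrac{327425}{6912}+\tfrac{847}{288}\z_2-\tfrac{17665}{96}\z_3
-\tfrac{121}{48}\z_4+\tfrac{11}6\z_2\z_3+\tfrac{9085}{48}\z_5\nonumber\\
&+\tfrac{77}6\z_3^2+\tfrac{1177}{108}\z_6+\tfrac{105}2\z_7=16.002,\nonumber\\
c_3\big|_{C_FC_A^2}={}&\tfrac{47367175}{124416}-\tfrac{17}9\z_2-\tfrac{209897}{864}\z_3
+\tfrac{31}{144}\z_4-\tfrac{30935}{288}\z_5\nonumber\\
&+\tfrac{55}2\z_3^2-\tfrac{35}4\z_7+\tfrac{11}{12}k_A=5.352+\tfrac{11}{12}k_A,\nonumber\\
c_3\big|_{C_FC_At}={}&-\tfrac{7226881}{31104}+\tfrac{76}9\z_2+\tfrac{2097}{16}\z_3
+\tfrac{25}{24}\z_4-\tfrac{22}9\z_2\z_3\nonumber\\
&+\tfrac{1360}{27}\z_5+2\z_3^2-\tfrac13k_A=-9.496-\tfrac13k_A .
\label{new}
\end{align}
The first coefficient is complete, and so is the combination
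$4c_3|_{C_FC_A^2}+11c_3|_{C_FC_At}$. We have not determined $k_A$. According to
Eq.~(\ref{main}), it follows from the $C_FC_A$ parts of the \emph{three-loop}
$\Phi$ and $\Pi$ at order $\ep$, together with two-loop terms. The necessary
master integrals are known~\cite{FF3e}.

\subsection*{Checks}

Equation~(\ref{main}) is strongly overconstrained by existing calculations.

(i) Four colour structures receive no contribution from $\KK$. The relation
predicts $X_2=-2n_lE_1$, and it predicts the terms $C_F^2n_l$ of $X_3$ and
$C_F^3n_l$ and $d_F^{abcd}d_F^{abcd}$ of $X_4$. They must equal $-8$, $-32$ and
$-1024$ times the corresponding brackets in Eq.~(\ref{En}). All four
predictions agree with Eq.~(\ref{Xn}), including the coefficients of $\z_7$ and
$\z_3^2$.

(ii) The non-abelian part of $c_2$ is a prediction as well. For $n_l=5$ it gives
\[
c_2=\tfrac{106927}{972}-\tfrac{115}{27}\z_2-\tfrac{2740}{27}\z_3-\tfrac{46}{27}\z_4+\tfrac{200}9\z_5 .
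\]
We choose $\mu=M_t$, the pole mass. The terms proportional to $\sum_fQ_f^2$ are
then $\frac{295}{972}a_6^2$ in $\Pi_h$ at three loops~\cite{CKS} and, by
Eq.~(\ref{tad}), $-\frac{11}{72}a^2+(\frac{1391}{3888}-\frac{55}{54}\z_3)a^3$
in $A^{\rm tad}$. Adding $A^{\rm light}$ at $L=i\pi$, we find the four-loop
coefficient
\[
-\tfrac{10337}{648}+\tfrac{529}{1296}\pi^2+\tfrac{27}2\z_3+\tfrac{23}{9720}\pi^4-\tfrac{25}9\z_5
-i\pi\left(\tfrac{167}{36}-\tfrac{23}9\z_3\right).
\]
This is exactly the corresponding term in Eq.~(8) of Ref.~\cite{DH}, which was
obtained by direct evaluation of the four-loop diagrams.

(iii) The constant $k_1$ can also be computed from $\mathcal G_1$. Write the
bare two-loop terms of $\Phi$ and $\Pi$ as $C_Fa\,[1/(2\ep)+f_0+\ep f_1]$ and
$C_Fa\,[1/(2\ep)+\pi_0+\ep\pi_1]$. Then $k_1=f_1-\pi_1-2\pi_0+1-\z_2$. The
known values~\cite{FF3,Grozin}
\[
f_1=\tfrac{2027}{72}-\tfrac76\z_2-\tfrac{46}3\z_3-\tfrac{20}3\z_4,\qquad
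\pi_0=\tfrac{55}{12}-4\z_3,\qquad
\pi_1=\tfrac{1711}{72}-\tfrac12\z_2-\tfrac{38}3\z_3-6\z_4
\]
reproduce Eq.~(\ref{ks}). This tests the dependence of $\rho$ on $b$.

(iv) In the same way $k_F=f_1'-2\pi_1'-6\pi_0'-(1-\z_2)/4$, where the prime
denotes the three-loop $C_F^2$ coefficients. The term linear in $\z_2$ is
$37\z_2/12$ in $f_1'$~\cite{FF3e}. In $\pi_1'$ it arises only from the $\MSbar$
factor $e^{-3\z_2\ep^2/2}$ multiplying the pole $-1/(24\ep)$, and equals
$\z_2/16$. The sum is $77\z_2/24$, as in Eq.~(\ref{ks}). This tests the term
$-\z_2\eta$ in $\rho$.

\section{Applications\label{sec:app}}

\subsection*{The decay into two photons at five loops}

For SU(3) and $n_l=5$, Eqs.~(\ref{rgphi}) and~(\ref{cn}) give the non-singlet
form factor
\begin{align}
\Phi={}&a\,(1.0335+1.3333L)+a^2\left(2.2134+8.8691L+2.5556L^2\right)\nonumber\\
&+a^3\left(35.747+\tfrac{23}3k_A+16.354L+30.332L^2+4.898L^3\right).
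\end{align}
For $\mu=M_H$ its contribution to the amplitude~(\ref{amp}) is
\begin{align}
A^{\rm light}=\sum_fQ_f^2\,\Big\{&a^2(-0.129-0.524\,i)+a^3(2.521-4.923\,i)\nonumber\\
&+a^4\left[40.07-0.24\,i-(0.369+1.494\,i)\,\ell-\tfrac{23}{24}k_A\right]\Big\}.
\label{five}
\end{align}
The second line is the five-loop term which has to be added to the result of
Ref.~\cite{Sturm}. Its imaginary part is fixed by Eq.~(\ref{rgphi}) and does not
depend on $k_A$. The known real part is dominated by the $\pi^2$ term from the
analytic continuation.

Let us take $M_H=125.10$~GeV, $M_t=172.76$~GeV and $\alpha_s(M_H)=0.1125$, for
which the lowest-order amplitude including the $W$ loop is $-1.62\,\hat A$. Its
interference with the five-loop term in Eq.~(\ref{five}) changes the rate by
\begin{equation}
\delta\Gamma/\Gamma=-1.0\times10^{-4}\,(1-0.024\,k_A).
\end{equation}
This number does not include the five-loop tadpole term. It may be compared
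with the total four-loop correction of $-3.4\times10^{-4}$ and its scale
variation of $0.9\times10^{-4}$~\cite{DH}. A value $|k_A|=5$, the size of the
largest constant in Eq.~(\ref{ks}), would change it by $12\%$. This illustrates
the sensitivity and is not a bound on $k_A$.

The diagrams in which the photons couple to two different light-quark loops
contribute for the first time at five loops. Here the result is complete. Since
$\Pi_h$ has no such term at order $a^3$, Eq.~(\ref{tad}) and
$a_6=a(1+a\ell/6+\dots)$ give
$A^{\rm tad}=\frac34(\delta\gamma_4^{\rm SI}+\frac12\gamma_3^{\rm SI}\ell)\,a^4$,
where $\delta\gamma_4^{\rm SI}$ is the change caused by one more flavour. From
Ref.~\cite{BCKR},
\[
\gamma_3^{\rm SI}=\tfrac{55}{162}-\tfrac{20}{27}\z_3,\qquad
\delta\gamma_4^{\rm SI}=-\tfrac{275}{1296}+\tfrac{205}{432}\z_3-\tfrac5{36}\z_4-\tfrac{25}{108}\z_5 .
\]
Adding $A^{\rm light}=-\frac18(E_3^{\rm SI}+3\gamma_3^{\rm SI}L)\,a^4$ we obtain
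\begin{equation}
A^{\rm SI}=a^4\Big(\sum_fQ_f\Big)^2
\left[-\tfrac{455}{648}+\tfrac{85}{72}\z_3-\tfrac{25}{36}\z_5+\tfrac5{18}\z_3^2
+\left(\tfrac{55}{432}-\tfrac5{18}\z_3\right)\left(\ln\frac{M_H^2}{M_t^2}-i\pi\right)\right].
\end{equation}
Both $\mu$ and $\z_4$ cancel between the two contributions.

\subsection*{The decay into $Z\gamma$ at three loops}

To our knowledge the QCD corrections to $H\to Z\gamma$ have so far been computed
to two loops~\cite{Zga}. The axial coupling of the $Z$ boson does not contribute,
because QCD conserves charge conjugation. The vector current is conserved, so
Section~\ref{sec:rel} applies with one factor $Q_f$ replaced by
$v_f=2I_{3f}-4Q_f\sin^2\theta_W$ and with $x=M_Z^2/M_H^2$.

At lowest order the remainder in Eq.~(\ref{main}) is absent, and
\begin{equation}
\Phi=C_Fa\left[\tfrac{55}{12}-4\z_3+L+w(x)\right]+{\cal O}(a^2).
\end{equation}
The tadpole term is local and hence the same as for two photons~\cite{CKS,DH}.
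Diagrams with the two bosons on different quark loops vanish at three loops by
Furry's theorem. For $M_H,M_Z\ll M_t$ the complete three-loop top-induced
amplitude, normalized to $Q_tv_t$ at lowest order, is therefore
\begin{align}
A_{Z\gamma}={}&Q_tv_t\left[1-a-a^2\left(\frac76+\frac{23}{12}\ln\frac{\mu^2}{M_t^2}\right)\right]\nonumber\\
&+a^2\sum_fQ_fv_f\left[-\frac{11}{12}+\frac23\z_3
+\frac16\left(\ln\frac{M_H^2}{M_t^2}-i\pi-\frac1{1-x}-\frac{x(2-x)}{(1-x)^2}\ln x\right)\right].
\end{align}
For $x\to0$ the second bracket reduces to the known result for
$H\to\gamma\gamma$~\cite{MM,DH}. With $M_Z=91.19$~GeV, $\sin^2\theta_W=0.223$ and
$\mu=M_H$ one finds $w=-0.113$ and
\begin{equation}
A_{Z\gamma}=Q_tv_t\left[1-a+a^2\,(0.07-0.94-2.41\,i)\right].
\end{equation}
The first number at order $a^2$ stems from the top-quark charges and the other
two from the light quarks, which dominate because
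$\sum_fQ_fv_f\approx4.6\,Q_tv_t$. Power corrections in $1/M_t^2$ are not
included. For two photons they amount to about half of the leading term at this
order~\cite{DH}.

\section{Conclusions}

The low-energy theorem relates the Higgs-photon amplitude to the vacuum
polarization at vanishing Higgs momentum. We have extended this connection to
the physical momentum in the light-quark sector. To all orders, the two-photon
matrix element of $G^2$ is given by the massless vacuum polarization, up to a
multiple of the $\beta$ function. The relation explains several coefficients of
the gluon form factor and reproduces the four-loop light-quark term in
$H\to\gamma\gamma$ from two-loop vertex integrals and two-point functions.

At five loops it determines the light-quark term up to the single constant
$k_A$. The full five-loop amplitude is thus not yet complete, but what remains
in the heavy-top limit is a three-loop calculation. The five-loop term
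proportional to $(\sum_fQ_f)^2$ and the three-loop amplitude for $H\to Z\gamma$
have been obtained without any unknown constant.

\begin{thebibliography}{99}
\bibitem{LET} J.~R.~Ellis, M.~K.~Gaillard, D.~V.~Nanopoulos, Nucl. Phys. B 106 (1976) 292;
M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin, V.~I.~Zakharov, Sov. J. Nucl. Phys. 30 (1979) 711.
\bibitem{CKS} K.~G.~Chetyrkin, B.~A.~Kniehl, M.~Steinhauser, Nucl. Phys. B 510 (1998) 61.
\bibitem{CKSS} K.~G.~Chetyrkin, J.~H.~K\"uhn, M.~Steinhauser, C.~Sturm, arXiv:1502.00509.
\bibitem{Sturm} C.~Sturm, Eur. Phys. J. C 74 (2014) 2978.
\bibitem{MM} P.~Maierh\"ofer, P.~Marquard, Phys. Lett. B 721 (2013) 131.
\bibitem{Nig} M.~Niggetiedt, JHEP 04 (2021) 196.
\bibitem{DH} J.~Davies, F.~Herren, arXiv:2104.12780.
\bibitem{MMS} A.~Maier, P.~Marquard, Y.~Schr\"oder, arXiv:2605.10635.
\bibitem{Crewther} R.~J.~Crewther, Phys. Rev. Lett. 28 (1972) 1421;
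D.~J.~Broadhurst, A.~L.~Kataev, Phys. Lett. B 315 (1993) 179;
V.~M.~Braun, G.~P.~Korchemsky, D.~M\"uller, arXiv:hep-ph/0306057.
\bibitem{BM} V.~M.~Braun, A.~N.~Manashov, arXiv:1306.5644.
\bibitem{BMMS} V.~M.~Braun, A.~N.~Manashov, S.~Moch, M.~Strohmaier, arXiv:1810.04993.
\bibitem{Bridge} H.~Chen, P.~F.~Monni, Z.~Pang, G.~Vita, H.~X.~Zhu, arXiv:2603.22388.
\bibitem{OP} H.~Osborn, A.~C.~Petkou, Annals Phys. 231 (1994) 311.
\bibitem{BMS} A.~Bzowski, P.~McFadden, K.~Skenderis, arXiv:1304.7760.
\bibitem{FLM} E.~Witten, arXiv:hep-th/9802150;
J.~A.~Farrow, A.~E.~Lipstein, P.~McFadden, arXiv:1812.11129.
\bibitem{BCKR} P.~A.~Baikov, K.~G.~Chetyrkin, J.~H.~K\"uhn, J.~Rittinger, arXiv:1206.1284.
\bibitem{FF3} P.~A.~Baikov, K.~G.~Chetyrkin, A.~V.~Smirnov, V.~A.~Smirnov, M.~Steinhauser, arXiv:0902.3519;
T.~Gehrmann, E.~W.~N.~Glover, T.~Huber, N.~Ikizlerli, C.~Studerus, arXiv:1004.3653.
\bibitem{FF3e} T.~Gehrmann, E.~W.~N.~Glover, T.~Huber, N.~Ikizlerli, C.~Studerus, arXiv:1010.4478.
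\bibitem{FF4a} A.~von Manteuffel, R.~M.~Schabinger, arXiv:1611.00795 and arXiv:1902.08208.
\bibitem{FF4b} R.~N.~Lee, A.~von Manteuffel, R.~M.~Schabinger, A.~V.~Smirnov, V.~A.~Smirnov,
M.~Steinhauser, arXiv:2105.11504; see also A.~Chakraborty et al., arXiv:2204.02422.
\bibitem{Grozin} A.~G.~Grozin, Lectures on QED and QCD, arXiv:hep-ph/0508242.
\bibitem{Zga} M.~Spira, A.~Djouadi, P.~M.~Zerwas, Phys. Lett. B 276 (1992) 350;
T.~Gehrmann, S.~Guns, D.~Kara, arXiv:1505.00561;
R.~Bonciani et al., arXiv:1505.00567.
\end{thebibliography}
\end{document}
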